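\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[breaklinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1:}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\gcube}{gCube}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\C}{C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Supernilpotence Without Nilpotence]{Three Idempotents Separate\\
  Supernilpotence from Nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore and Moorhead proved that for each $n\geq 2$ there is an $(n)$-step
supernilpotent algebra that fails every form of nilpotence or solvability
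expressible with commutators of arity at most $n$. We give a short proof of
this theorem using a new example. It has one $n$-ary operation and is
generated by three idempotents, all of whose mixed products are equal. Its
commutator $[1,\dots,1]$ equals $1$ in arities $2,\dots,n$ and equals $0$ in
arity $n+1$.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
This note concerns two ways of saying that an algebra is nearly abelian.
\emph{Nilpotence} asks that an iterated binary commutator vanish, while
\emph{supernilpotence} asks that a single commutator of higher arity vanish.
Our purpose is to give a short proof that the second condition does not imply
the first.

The binary commutator was carried from groups to Mal'cev varieties by Smith
\cite{smith}, and its theory for congruence modular varieties is the subject
of Freese and McKenzie \cite{fm}. Commutators of higher arity are due to
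Bulatov \cite{bulatov}. Aichinger and Mudrinski \cite{aichmud} proved that
supernilpotent Mal'cev algebras are nilpotent. The implication has since been
established for finite algebras by Kearnes and Szendrei \cite{ks}, for Taylor
algebras by Moorhead \cite{taylor}, and for algebras with zero by
{\DJ}ur{\dj}ev and Mudrinski \cite{dm}.

In general it fails. For every $n\geq 2$, Moore and Moorhead \cite{mm}
construct an algebra with one $n$-ary operation that is $(n)$-step
supernilpotent but not solvable in dimension $n$. Their algebra has
infinitely many levels, one for each step of the derived series, and their
proof of supernilpotence rests on several lemmas describing its squares and
cubes. Weinell \cite{weinell} then found a simple algebra in which
$[1,\dots,1]$ is $1$ up to arity $n$ and $0$ afterwards. His construction adds
infinitely many unary operations to an $n$-ary one, and requires a proof of
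simplicity and two lemmas about how these operations interact. We prove the
following, which contains the theorem of Moore and Moorhead.

\begin{thm} \label{thm:main}
For every $n\geq 2$ there is a nontrivial countable algebra $\B_n$, with a
single basic operation of arity $n$, such that
\[
  \underbrace{[1,\dots,1]}_{k\text{-ary}} = 1
  \quad\text{for } 2\leq k\leq n
  \qquad\text{and}\qquad
  \underbrace{[1,\dots,1]}_{(n+1)\text{-ary}} = 0.
\]
Thus $\B_n$ is $(n)$-step supernilpotent, but no term built from commutators
of arity at most $n$ takes the value $0$ at $1$. In particular, $\B_n$ is not
nilpotent, not solvable, and not solvable in dimension $n$.
\end{thm}

The outline of the argument is inherited from these two papers. From
\cite{mm} come the language of cubes, the use of an operation that is
injective apart from a few prescribed collisions, and the induction that ends
by finding an unused coordinate. From \cite{weinell} come the ideas of
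confining the collisions to a finite set and of recognizing a generating cube
from one nonconstant line. The new ingredient is to let the collisions occur
among \emph{idempotents that have no other factorization}. A term can then
take such a value only if all of its variables do, and this replaces the
analysis of squares and cubes. Idempotence also makes the levels and the unary
operations unnecessary, since a congruence class containing an idempotent is a
subalgebra. No earlier result is needed in the proof.

Section \ref{sec:defs} recalls the definitions, and Section
\ref{sec:generalized} lists the forms of nilpotence to be excluded. Section
\ref{sec:algebra} defines $\B_n$ and proves Theorem \ref{thm:main} for all
$n$ at once.

\section{Definitions} \label{sec:defs}
\subsection{Notation}
We identify a natural number $k$ with the set $\{0,\dots,k-1\}$. The least and
greatest members of the congruence lattice $\Con(\A)$ of an algebra $\A$ are
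written $0$ and $1$. Tuples consisting entirely of zeros or of ones are
written $\zero$ and $\one$.

\subsection{The Higher Commutator}
Let $k\geq 2$. A \textbf{$(k)$-dimensional cube} over $\A$ is an element
$h\in A^{2^k}$. It assigns a \textbf{label} $h_v$ to each \textbf{vertex}
$v\in 2^k$, and operations are applied to cubes one vertex at a time. The
\textbf{lines} of $h$ are the pairs
\[
  h_f \coloneqq \langle h_{f0}, h_{f1}\rangle \qquad (f\in 2^{k-1}),
\]
where $f0$ and $f1$ are obtained by appending a bit to $f$. Lines therefore
always run in the last direction. The line with $f=\one$ is the \textbf{pivot
line}, and the others are \textbf{support lines}. A line is \textbf{constant}
if its two labels are equal.

For $i\in k$ and $x,y\in A$, the \textbf{generating cube} $\gcube^k_i(x,y)$
has label $x$ at the vertices with $v(i)=0$ and label $y$ at those with
$v(i)=1$. Given $\theta_0,\dots,\theta_{k-1}\in\Con(\A)$, let
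$\M(\theta_0,\dots,\theta_{k-1})$ be the subalgebra of $\A^{2^k}$ generated by
the cubes $\gcube_i^k(x,y)$ with $i\in k$ and $\langle x,y\rangle\in\theta_i$.

\begin{defn}[Higher Commutator] \label{def:commutator}
For $\delta\in\Con(\A)$, write $\C(\theta_0,\dots,\theta_{k-1};\delta)$ if
every $h\in\M(\theta_0,\dots,\theta_{k-1})$ whose support lines all belong to
$\delta$ also has its pivot line in $\delta$. The \textbf{commutator}
$[\theta_0,\dots,\theta_{k-1}]$ is the meet of all such $\delta$.
\end{defn}

\subsection{Nilpotence, Supernilpotence, and Solvability}
Starting from $(1]_0=[1]_0=1$, put
\[
  (1]_{m+1} \coloneqq \big[1,(1]_m\big]
  \qquad\text{and}\qquad
  [1]_{m+1} \coloneqq \big[[1]_m,[1]_m\big].
\]
The algebra is \textbf{nilpotent} if some $(1]_m$ is $0$, and
\textbf{solvable} if some $[1]_m$ is $0$. It is \textbf{$(n)$-step
supernilpotent} if the $(n+1)$-ary commutator $[1,\dots,1]$ is $0$. To prove
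this last property it suffices to show that each $(n+1)$-dimensional cube in
$\M(1,\dots,1)$ with constant support lines has a constant pivot line.

\section{Generalized Nilpotence and Solvability} \label{sec:generalized}
Following \cite{mm}, put $[1]^n_0\coloneqq 1$, let $[1]^n_{m+1}$ be the
$n$-ary commutator $\big[[1]^n_m,\dots,[1]^n_m\big]$, and call an algebra
\textbf{solvable in dimension $n$} if some $[1]^n_m$ is $0$. This condition,
like nilpotence and solvability, has the form $T(1)=0$ for a one-variable term
$T$ in the commutator operations of arities $2,\dots,n$. All such conditions
can be ruled out together.

\begin{prop} \label{prop:terms}
Suppose that the $k$-ary commutator $[1,\dots,1]$ of $\A$ equals $1$ for
$2\leq k\leq n$. Then $T(1)=1$ for every one-variable term $T$ in the
commutator operations of these arities.
\end{prop}
\begin{proof}
The hypothesis says that $\{1\}$ is closed under each of these operations.
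\end{proof}

\section{The Algebra $\B_n$} \label{sec:algebra}
Fix $n\geq 2$. Let $a,b,c,o$ be distinct elements of a countably infinite set
$X$, let $S=\{a,b,c\}$, and choose an injection
$\iota: X^n\to X\setminus\{a,b,c,o\}$. Define $t:X^n\to X$ by
\[
  t(\overline{x}) \coloneqq
  \begin{cases}
    s & \text{if } \overline{x}=(s,\dots,s) \text{ with } s\in S, \\
    o & \text{if } \overline{x}\in S^n \text{ is not constant}, \\
    \iota(\overline{x}) & \text{if } \overline{x}\notin S^n.
  \end{cases}
\]
Let $\B_n=\langle B_n;t\rangle$ be the subalgebra of $\langle X;t\rangle$
generated by $S$.

\subsection{$\B_n$ is Not Solvable in Dimension $n$}
When $n=2$, the relevant computation is
\[
  t\left(
    \begin{bmatrix} b & a \\ b & a \end{bmatrix},
    \begin{bmatrix} a & a \\ c & c \end{bmatrix}
  \right)
  = \begin{bmatrix} o & a \\ o & o \end{bmatrix},
\]
where the left column is the support line and the right column is the pivot
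line. The general case is the same. (A cube with all labels but one equal
witnesses what \cite{ks} calls a snag.)

\begin{thm} \label{thm:perfect}
For $2\leq k\leq n$, the $k$-ary commutator $[1,\dots,1]$ of $\B_n$ is $1$.
\end{thm}
\begin{proof}
Let $\delta$ satisfy the $k$-ary condition $\C(1,\dots,1;\delta)$. Consider
\[
  h = t(g_0,\dots,g_{k-2},g_{k-1},\dots,g_{k-1})\in\M(1,\dots,1),
\]
where $g_i=\gcube^k_i(b,a)$ for $i<k-1$, and $g_{k-1}=\gcube^k_{k-1}(c,a)$
fills the remaining $n-k+1$ places. At each vertex the arguments of $t$ form a
tuple in $S^n$ with first entry in $\{b,a\}$ and last entry in $\{c,a\}$. Such
a tuple is constant only if all its entries are $a$, and this happens exactly
at the vertex $\one$. So $h$ has label $a$ at $\one$ and label $o$ elsewhere.
Its support lines are constant and its pivot line is $\langle o,a\rangle$,
whence $\langle o,a\rangle\in\delta$.

Permuting the roles of $a,b,c$ shows that $S$ lies in a single $\delta$-class.
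This class is closed under $t$, because $t(a,\dots,a)=a$. Since $S$ generates
$\B_n$, we conclude that $\delta=1$.
\end{proof}

\subsection{$\B_n$ is $(n)$-step Supernilpotent}
Only two properties of $t$ are needed.

\begin{lem} \label{lem:t}
The following hold in $\B_n$.
\begin{enumerate}
  \item If $\overline{x}\neq\overline{y}$ and
    $t(\overline{x})=t(\overline{y})$, then
    $\overline{x},\overline{y}\in S^n$.
  \item A term takes the value $s\in S$ if and only if every variable
    occurring in it is assigned the value $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\iota$ is injective and omits $a,b,c,o$. By
definition, $t(\overline{x})=s\in S$ exactly when $\overline{x}=(s,\dots,s)$,
and (2) follows by induction on terms.
\end{proof}

From now on, all cubes are $(n+1)$-dimensional, with coordinates $0,\dots,n$,
and $\M$ stands for $\M(1,\dots,1)\leq \B_n^{2^{n+1}}$.

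\begin{lem} \label{lem:generators}
A cube $h\in\M$ is a generating cube if either
\begin{enumerate}
  \item some line of $h$ is nonconstant and belongs to $S^2$, or
  \item every support line of $h$ belongs to $S^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $h=\tau(g_0,\dots,g_{m-1})$, where the $g_j$ are generating cubes and
each of the $m$ variables occurs in the term $\tau$. By Lemma
\ref{lem:t}(2), every $g_j$ agrees with $h$ at every vertex where the label of
$h$ is in $S$.

In case (1), every $g_j$ has the given nonconstant line $\langle x,y\rangle$,
so every $g_j$ is $\gcube^{n+1}_n(x,y)$. In case (2), every $g_j$ agrees with
$h$ at $\zero$ and at the $n+1$ vertices adjacent to $\zero$, since these lie
on support lines when $n\geq 2$. A generating cube is determined by its labels
at these vertices, and it has no other labels. So in either case the $g_j$ all
equal one generating cube $g$ with labels in $S$. By Lemma \ref{lem:t}(2)
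again, $h=\tau(g,\dots,g)=g$.
\end{proof}

\begin{thm} \label{thm:supernilpotent}
The algebra $\B_n$ is $(n)$-step supernilpotent.
\end{thm}
\begin{proof}
We show, by induction on the generation of $\M$, that a cube in $\M$ with
constant support lines has a constant pivot line. This holds for generating
cubes, since the lines of such a cube are either all constant or all
nonconstant. Suppose that it holds for $u_0,\dots,u_{n-1}\in\M$, and that
\[
  h=t(u_0,\dots,u_{n-1})
\]
has constant support lines.

\Case{1} \emph{Every support line of every $u_d$ is constant.}
Then each $u_d$ has a constant pivot line, and hence so does $h$.

\Case{2} \emph{Some $u_e$ has a nonconstant support line.}
Whenever a support line $(u_e)_f$ is nonconstant, $t$ receives different
argument tuples at the vertices $f0$ and $f1$ and returns the same value. Thus
Lemma \ref{lem:t}(1) gives, for each $f\in 2^n\setminus\{\one\}$,
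\begin{equation} \label{eq:collision}
  (u_e)_f \text{ is nonconstant}
  \quad\Longrightarrow\quad
  (u_d)_f\in S^2 \text{ for all } d\in n.
\end{equation}
In particular $u_e$ has a nonconstant line in $S^2$. By Lemma
\ref{lem:generators}(1) it is a generating cube, necessarily
$\gcube_n^{n+1}(x,y)$ with $x\neq y$. So \eqref{eq:collision} applies to
\emph{every} support line, and Lemma \ref{lem:generators}(2) shows that every
$u_d$ is a generating cube.

A generating cube depends on at most one coordinate. Since $u_e$ depends on
coordinate $n$ and there are only $n-1$ other cubes $u_d$, some coordinate
$i\in\{0,\dots,n-1\}$ is used by none of $u_0,\dots,u_{n-1}$. Then $h$ does
not depend on coordinate $i$ either. Its pivot line therefore equals the
support line $h_f$, where $f\in 2^n$ is $0$ at $i$ and $1$ elsewhere, and so
is constant.
\end{proof}

Theorem \ref{thm:main} now follows from Theorems \ref{thm:perfect} and
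\ref{thm:supernilpotent} and Proposition \ref{prop:terms}.

\section{Concluding Remarks}
The proof of Theorem \ref{thm:supernilpotent} applies unchanged to any algebra
with one $n$-ary operation and a subset $S$ for which Lemma \ref{lem:t} holds.
The particular values of $t$ on the nonconstant tuples of $S^n$ matter only in
Theorem \ref{thm:perfect}.

The algebra $\B_n$ is not simple: by Lemma \ref{lem:t}(2), the sets $\{a\}$
and $B_n\setminus\{a\}$ are the classes of a congruence. So although Theorem
\ref{thm:main} obtains the values of $[1,\dots,1]$ found in \cite{weinell}
with a single operation, it does not replace the theorem proved there about
simple algebras.

\end{document}
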